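\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EUF}{\ensuremath{\mathit{EUF}}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\limplies}{\Rightarrow}
\newcommand{\len}{\operatorname{len}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\defemph}[1]{\textsc{#1}}

\title{Ground interpolants of optimal size\\ for the theory of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs, Goel, Grundy, Krsti\'c and Tinelli showed how to compute Horn
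interpolants for two jointly unsatisfiable sets of ground literals in the
theory of equality. We determine how small interpolants in this theory can be
made. For sets $A$ and $B$ of ground Horn clauses of total size $n$, we compute
in time $O(n\log n)$ an interpolant whose size is linear in the \emph{smaller}
of the two sets. Written out as a conjunction of Horn clauses, it has size
quadratic in the smaller set. Both bounds are tight. They also cannot be
improved efficiently on inputs that have much smaller interpolants. For every
$\varepsilon>0$, it is NP-hard to distinguish pairs that have a Horn
interpolant of size $n^{\varepsilon}$ from pairs whose interpolants all have
size at least $n^{1-\varepsilon}$, and at least $n^{2-\varepsilon}$ in clausal
form. To prove this we show that the minimum weight of a satisfying assignment
of a monotone circuit of size $N$ is NP-hard to approximate within
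$N^{1-\varepsilon}$.
\end{abstract}

\section{Introduction}

An \emph{interpolant} of two jointly unsatisfiable formulas $A$ and $B$ is a
consequence of $A$ that contradicts $B$ and mentions only symbols common to the
two. Craig proved that interpolants exist in first-order logic~\cite{Cra57}.
Since the work of McMillan~\cite{McM03}, model checkers have used them to
approximate sets of reachable states and to refine abstractions;
see~\cite{Rum26} for a survey. In these applications the interpolants become
part of later queries, so their size matters.

For the \emph{theory of equality} with uninterpreted functions (\EUF), ground
interpolants can be extracted from proofs~\cite{McM05} or from congruence
graphs. The second method is due to Fuchs et al.~\cite{FGGKT12}. Their main
theorem states that their algorithm, given two jointly unsatisfiable sets of
literals, returns an interpolant that is a conjunction of Horn clauses. The
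theorem gives no bound on size or running time, although the interpolants are
small in experiments. Later work controls strength and size within a family of
graph-based algorithms~\cite{AHAS17}, extracts interpolants of size linear in a
given refutation~\cite{GKS17}, and computes interpolants that depend on $A$
alone but may be exponentially large~\cite{GGK22}.

In this paper we give an algorithm whose output has size $O(s)$, where $s$ is
the size of the smaller input, however large the other input is. The inputs may
be arbitrary sets of ground Horn clauses. The running time is $O(n\log n)$ for
total input size $n$, the same as for congruence closure. The output is a
\emph{chain}: a nested formula, of a kind introduced in~\cite{GKS17}, that can
also be written as a conjunction of Horn clauses of size $O(s^2)$. Both size
bounds are tight. In particular, every algorithm that writes out Horn clauses,
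including that of~\cite{FGGKT12}, is quadratic on some inputs where ours is
linear.

One would like more, namely an interpolant that is close to the smallest one
for the given input. We show that a smallest interpolant can always be found
among chains, but that no useful approximation to it can be computed unless
$\mathrm P=\mathrm{NP}$. Even on inputs that have a Horn interpolant of size
$n^\varepsilon$, no polynomial-time interpolation algorithm can guarantee size
below $n^{1-\varepsilon}$, or below $n^{2-\varepsilon}$ for clausal output. The
exponents of our algorithm are therefore optimal in this sense too. The proof
rests on a new hardness result for the Minimum Monotone Satisfying Assignment
problem on circuits. We obtain the factor $N^{1-\varepsilon}$, where the
NP-hardness factors previously known to us are
$N^{o(1)}$~\cite{ABMP01,DS04,GLRZ26}.

We define sizes and chains in \S\ref{sec-size} and give examples in
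\S\ref{sec-examples}. The algorithm and our main upper bound,
Theorem~\ref{thm-main}, are in \S\ref{sec-alg}. Smallest interpolants and the
lower bounds, including Theorem~\ref{thm-hard}, are the subject of
\S\ref{sec-smallest}. The result on monotone circuits is proved in
\S\ref{sec-gap}, which can be read on its own. In \S\ref{sec-comparison} we
compare our results and methods with earlier ones.

\subsection{Formal preliminaries}

Signatures consist of function symbols, with constants as the symbols of arity
zero. The only predicate is equality, and we do not distinguish $s=t$ from
$t=s$. Formulas are ground unless we say otherwise, and sets of formulas are
finite. A \defemph{Horn clause} has the form
$e_1\land\dots\land e_k\limplies e$, where $k\ge0$, the $e_i$ are equalities,
and $e$ is an equality or $\false$. Literals are special Horn clauses. For a
set $Y$ of literals, $Y_=$ is the set of its equalities. We write $\#S$ for the
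cardinality of $S$, and $[m]$ for $\{1,\dots,m\}$.

Given sets $A$ and $B$, a symbol is \defemph{shared} if it occurs in both. A
term or formula is shared if all its symbols are. An \defemph{interpolant} of
$A,B$ is a shared ground formula $I$, with any Boolean connectives, such that
$A\models I$ and $B,I\models\false$. When quantifiers are allowed in $I$, we
speak of a \defemph{first-order interpolant}. An interpolant is
\defemph{clausal} if it is a conjunction of disjunctions of literals, and
\defemph{Horn} if it is a conjunction of Horn clauses.

Running times refer to a random access machine with constant-time dictionary
operations, as is customary for congruence closure. Using balanced trees in
place of hashing costs a further logarithmic factor.

\section{Interpolants and Their Size}\label{sec-size}

As in SMT solvers, each term is stored once, as a node with pointers to its
arguments. For a set $T$ of terms closed under subterms, let
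\[
\|T\|=\sum_{f(t_1,\dots,t_k)\in T}(k+1).
\]
For a formula or set of formulas $\varphi$, let $T_\varphi$ be the set of all
its terms and subterms. The \defemph{length} $\len(\varphi)$ is the number of
occurrences of equalities in $\varphi$, and
$\size(\varphi)=\|T_\varphi\|+\len(\varphi)$. Thus terms are stored with
sharing, but Boolean subformulas are not.

\subsection{Horn clauses and literals}

Function symbols let us pass from Horn clauses to literals at no cost.

\begin{lem}\label{lem-horn}
From sets $A,B$ of Horn clauses one can compute in linear time sets
$\hat A,\hat B$ of literals with the same shared symbols and the same
(first-order) interpolants. For $Y\in\{A,B\}$, every term of
$T_{\hat Y}\setminus T_Y$ has a head symbol that is not shared.
\end{lem}

\begin{proof}
For each clause $s_1=t_1\land\dots\land s_k=t_k\limplies e$, take a fresh
$k$-ary symbol $g$. If $e$ is $s=t$, replace the clause by $g(\bar s)=s$ and
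$g(\bar t)=t$. If $e$ is $\false$, replace it by $g(\bar s)\neq g(\bar t)$. The
new literals entail the clause by congruence. Conversely, every model of the
clause expands to a model of the literals. If the tuples $\bar s$ and $\bar t$
have different values, $g$ can be defined on them independently, and the model
has at least two elements. If they have the same value, then $e$ holds, so $e$
is a true equality $s=t$ and we give $g(\bar s)$ the value of $s$. Hence $Y$
and $\hat Y$ have the same consequences in the original signature.
\end{proof}

\subsection{Chains}

The following notion is a sequential form of the interpolation game
of~\cite[\S6]{FGGKT12}.

\begin{defi}
A \defemph{transcript} for $A,B$ is a sequence $(Y_1,e_1),\dots,(Y_k,e_k)$,
where each $Y_j$ is $A$ or $B$, each $e_j$ is a shared equality, and
$Y_j,e_1,\dots,e_{j-1}\models e_j$. It is \defemph{closed by} $Z\in\{A,B\}$ if
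$Z,e_1,\dots,e_k\models\false$. In that case its \defemph{chain} is the formula
$I_1$ defined by
\[
I_{k+1}=\begin{cases}\false&\text{if }Z=A,\\ \true&\text{if }Z=B,\end{cases}
\qquad\qquad
I_j=\begin{cases}e_j\land I_{j+1}&\text{if }Y_j=A,\\
e_j\limplies I_{j+1}&\text{if }Y_j=B.\end{cases}
\]
\end{defi}

We call any formula of this shape a chain. The negation of a chain is
equivalent to the chain obtained by exchanging $\land$ with $\limplies$ and
$\true$ with $\false$. Distributing implications over conjunctions turns a
chain into its equivalent \defemph{Horn form}. This has the clause
\[
\bigwedge\{e_i\mid i<j,\ Y_i=B\}\limplies e_j
\]
for each $j$ with $Y_j=A$, together with
$\bigwedge\{e_i\mid Y_i=B\}\limplies\false$ if $Z=A$.

Chains are the \emph{linear splitting formulas} of Gleiss, Kov\'acs and
Suda~\cite{GKS17}. The next lemma is theirs, in the special case that we need.

\begin{lem}\label{lem-chain}
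The chain of a closed transcript is an interpolant of $A,B$.
\end{lem}

\begin{proof}
Let $E_j=\{e_1,\dots,e_{j-1}\}$. We show by downward induction on $j$ that
$A,E_j\models I_j$ and $B,E_j,I_j\models\false$. For $j=k+1$, one claim is
trivial and the other says that $Z$ closes the transcript. If $Y_j=A$, then
$A,E_j\models e_j$, and both claims for $e_j\land I_{j+1}$ follow from the
induction hypothesis. If $Y_j=B$, then $A,E_j\models e_j\limplies I_{j+1}$ by
the induction hypothesis. Moreover $B,E_j\models e_j$, so $B,E_j,I_j$ entail
$e_j$ and $I_{j+1}$, and hence $\false$.
\end{proof}

\section{Small Interpolants in \EUF}\label{sec-examples}

Four examples indicate what a bound on interpolant size has to take into
account.

\begin{exa}\label{ex-export}
Let
\[
A=\{g(a)=x,\ g(b)=c,\ f(x)=d\},\qquad B=\{a=b,\ c=y,\ f(y)\neq d\}.
\]
On its own, $A$ cannot equate $x$ with any shared term, so it cannot tell $B$
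anything about $f(x)$. Once $B$ has supplied $a=b$, it can derive $x=c$ and
report $f(c)=d$. This gives the interpolant $a=b\limplies f(c)=d$. The term
$f(c)$ occurs in neither input, and it is found only after some equalities have
been exchanged.
\end{exa}

\begin{exa}\label{ex-length}
For $t\ge2$, let
\[
A=\{c_1=c_2,\ \dots,\ c_{t-1}=c_t\},\qquad
B=\{g(c_1,\dots,c_{t-1})\neq g(c_2,\dots,c_t)\}.
\]
Every interpolant contains at least $t-1$ distinct equalities. Otherwise its
equalities form a disconnected graph on $c_1,\dots,c_t$. Identifying exactly
the constants within each component gives a structure that expands to a model
of $B$. All equalities of the interpolant are true there, as they are in any
model of $A$. So the interpolant has the same value in both models, which is
impossible.
\end{exa}

\begin{exa}\label{ex-sharing}
Sharing of terms is necessary. Let $A$ consist of $x_0=a$, $x_k=c$ and
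$x_{i+1}=f(x_i,x_i)$ for $i<k$. Let $B$ consist of $y_0=a$, $y_k\neq c$ and
$y_{i+1}=f(y_i,y_i)$ for $i<k$. Put $t_0=a$ and $t_{i+1}=f(t_i,t_i)$. The term
algebra over $a,c,f$ expands to a model of $B$, and its quotient by $t_k=c$
expands to a model of $A$. Distinct terms that do not contain $t_k$ are
distinct normal forms for the rule $t_k\to c$, so they remain distinct in the
quotient. Hence every interpolant contains $t_k$, which has $2^k$ leaves when
written as a tree.
\end{exa}

\begin{exa}\label{ex-flat}
Let $p_1,\dots,p_m,q_1,\dots,q_m,\alpha$ be equalities between pairwise
distinct constants, and let
\begin{align*}
A&=\{p_1\land\dots\land p_m\limplies\alpha,\ \ \alpha\limplies q_1,\ \dots,\
\alpha\limplies q_m\},\\
B&=\{p_1,\ \dots,\ p_m,\ \ q_1\land\dots\land q_m\limplies\false\}.
\end{align*}
The chain $p_1\limplies(\cdots\limplies(p_m\limplies(q_1\land\dots\land q_m
\land\true)))$ is an interpolant of length $2m$. Its Horn form repeats all the
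$p_i$ for each $q_j$ and has length $m(m+1)$. We will see in
\S\ref{sec-circuits} that such repetition cannot be avoided in clausal
interpolants.
\end{exa}

\section{Interpolants From Two Congruence Closures}\label{sec-alg}

We run one congruence closure for each input and let the two exchange
equalities, in the manner of Nelson and Oppen~\cite{NO79}. The point is that
the exchange can be confined to a set of shared terms that is no larger than
\emph{one} of the inputs, and that we may choose which one.

\subsection{Congruence closure}

We use two standard facts.

\begin{thm}[\cite{NO80,NO07}]\label{thm-cc}\leavevmode
\begin{enumerate}
\item For finite sets $E$ of equalities and $T$ of terms, the set
$E\cup\{s\neq t\mid s,t\in T,\ E\not\models s=t\}$ is satisfiable.
\item Suppose that terms, and equalities between them, are entered one at a
time, with total size $N$. The partition of the entered terms by entailed
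equality can be maintained, by explicit unions of classes, in total time
$O(N\log N)$.
\end{enumerate}
\end{thm}

The incremental algorithm of~\cite{NO07} works on flat equations over one
binary symbol. A term with $k$ arguments is entered as $O(k+1)$ such equations
by currying. The auxiliary constants for partial applications never share a
class with a proper term, and we ignore them.

\subsection{The interpolation algorithm}\label{sec-steps}

The input consists of jointly unsatisfiable sets $A,B$ of Horn clauses and a
choice of $X\in\{A,B\}$. We first replace $A$ and $B$ by sets of literals, as
in Lemma~\ref{lem-horn}. The state of the algorithm has three components, all
initially empty:
\begin{itemize}
\item a set $R$ of shared terms, closed under subterms;
\item a set $D\subseteq T_X$ of terms that have been \defemph{exported};
\item a transcript $S$, whose equalities are between terms of $R$.
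\end{itemize}
We also write $S$ for the set of these equalities. For $Y\in\{A,B\}$, let
$s\sim_Y t$ mean that $Y_=\cup S\models s=t$. Let $\approx$ be the equivalence
relation on $R$ generated by the pairs in $S$. The algorithm applies steps
(\textbf{e}) and (\textbf{s}) in any order while one of them is applicable, and
then performs (\textbf{r}).

\begin{itemize}
\item[(\textbf{e})] \emph{Export.} Choose
$u=f(u_1,\dots,u_k)\in T_X\setminus D$ with $f$ shared, and
$r_1,\dots,r_k\in R$ with $u_i\sim_X r_i$ for all $i$. Add $u$ to $D$, and add
$u^*=f(r_1,\dots,r_k)$ to $R$.
\item[(\textbf{s})] \emph{Send.} Choose $Y\in\{A,B\}$ and $r,r'\in R$ with
$r\sim_Y r'$ and $r\not\approx r'$. Append $(Y,\,r=r')$ to $S$.
\item[(\textbf{r})] \emph{Return.} Choose $Z\in\{A,B\}$ containing a
disequality $s\neq t$ with $s\sim_Z t$. Return the chain of $S$, as closed by
$Z$.
\end{itemize}

The case $k=0$ of (\textbf{e}) exports the shared constants. The steps preserve
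the stated properties of $R$ and $S$, and the relations $\sim_A$, $\sim_B$ and
$\approx$ only grow.

\begin{exa}
Take $X=A$ in Example~\ref{ex-export}. The algorithm exports $a,b,c,d$, and
then $B$ sends $a=b$. Now $x\sim_A c$, so $f(x)$ is exported as $f(c)$, and $A$
sends $f(c)=d$. No further step applies, and $f(y)\sim_B d$. The result is
$a=b\limplies(f(c)=d\land\true)$.
\end{exa}

\subsection{Correctness and complexity}

\begin{thm}\label{thm-main}
Let $A,B$ be jointly unsatisfiable sets of ground Horn clauses, let
$n=\size(A)+\size(B)$, and let $X$ be either of the two sets, with $t=\#T_X$.
The algorithm of \S\ref{sec-steps} can be implemented to return in time
$O(n\log n)$ a chain $I$ that is an interpolant of $A,B$ and satisfies
\[
\len(I)\le\max(0,t-1),\qquad \|T_I\|\le\|T_X\|.
\]
The Horn form of $I$ has length less than $(t+1)^2/4$. In particular, if
$s=\min(\size(A),\size(B))$, we obtain an interpolant of size at most $2s$ and
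a Horn interpolant of size $O(s^2)$.
\end{thm}

The main thing to prove is that step (\textbf{r}) can be carried out, although
each term of $X$ is exported at most once and the other input exports nothing.
In the next two lemmas, $A$ and $B$ are the sets of literals on which the steps
operate.

\begin{lem}\label{lem-glue}
Suppose that neither \textup{(\textbf{e})} nor \textup{(\textbf{s})} applies,
and that no $Y\in\{A,B\}$ contains a disequality $s\ne t$ with $s\sim_Y t$.
Then $A\cup B$ is satisfiable.
\end{lem}

\begin{proof}
Let $U_Y=T_Y\cup R$. This set is closed under subterms and uses only symbols of
$Y$. Since (\textbf{s}) does not apply, both $\sim_A$ and $\sim_B$ coincide
with $\approx$ on $R$.

Form the disjoint union of $U_A/{\sim_A}$ and $U_B/{\sim_B}$, and identify the
two classes of $r$ for every $r\in R$. Call the result $M$, adding a point if
it is empty. Write $[t]_Y$ for the element determined by $t\in U_Y$. Because
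the two relations agree on $R$, we have $[s]_Y=[t]_Y$ if and only if
$s\sim_Y t$, and $[s]_A=[t]_B$ if and only if $s\sim_A r\sim_B t$ for some
$r\in R$.

For each $Y$ and each term $f(t_1,\dots,t_k)\in U_Y$, put
\[
f^M([t_1]_Y,\dots,[t_k]_Y)=[f(t_1,\dots,t_k)]_Y .
\]
Two such requirements for the same $Y$ are compatible, by congruence. Let $X'$
be the input other than $X$, and consider $u=f(\bar u)\in U_X$ and
$v=f(\bar v)\in U_{X'}$ with $[u_i]_X=[v_i]_{X'}$ for all $i$. Then $f$ is
shared, and there are $r_i\in R$ with $u_i\sim_X r_i\sim_{X'}v_i$.

There is a term $f(\bar r')\in R$ with $r_i'\sim_X u_i$ for all $i$. Indeed, if
$u\in R$ we take $u$ itself. Otherwise $u\in T_X$, and since (\textbf{e}) does
not apply, $u$ is already in $D$; we then take $u^*$. Now $r'_i\sim_X r_i$, and
both terms lie in $R$, so $r'_i\sim_{X'}r_i\sim_{X'}v_i$. Hence
$u\sim_X f(\bar r')\sim_{X'}v$, that is, $[u]_X=[v]_{X'}$.

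All requirements are therefore compatible, and we extend the functions to total
ones arbitrarily. By induction, every $t\in U_Y$ has the value $[t]_Y$ in $M$.
Thus $M$ satisfies the equalities of $A$ and $B$, and by hypothesis also their
disequalities.
\end{proof}

\begin{lem}\label{lem-time}
We always have $\#R\le\#D$, $\|R\|\le\|T_X\|$ and $\#S\le\max(0,\#R-1)$. A
state in which neither step applies can be reached in time $O(n\log n)$.
\end{lem}

\begin{proof}
Each exported term $u$ adds at most one term to $R$, and that term has the same
head symbol as $u$. The pairs in $S$ form a forest on $R$. This proves the
bounds.

For each $Y$, maintain $\sim_Y$ on $T_Y\cup R$ by Theorem~\ref{thm-cc}(2). The
total input to each of these two closures has size $O(n)$. Maintain $\approx$
by a union-find structure. In each closure, a class that meets $R$ records one
of its members in $R$ as its \emph{delegate}.

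To find instances of (\textbf{s}), keep a queue. When two classes with
delegates $r$ and $r'$ are merged in the closure for $Y$, put $(Y,r,r')$ on the
queue. Do the same when a term $r'$ enters $R$ and its class already has a
delegate $r$. When a triple is taken from the queue, apply (\textbf{s}) to it
unless $r\approx r'$. Any two members of $R$ in one class are connected by
pairs that have been queued. So (\textbf{s}) is not applicable when the queue
is empty. There is at most one triple for each union and two for each new term
of $R$, which makes $O(n)$ in total.

To find instances of (\textbf{e}), let each $\sim_X$-class without a delegate
keep a list of the pairs $(u,i)$ such that $u\in T_X$ has a shared head and its
$i$th argument lies in the class. When two such classes are merged, concatenate
their lists. When a class acquires a delegate, traverse its list and discard
it. A counter for each $u$ shows when all its argument classes have delegates,
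and $u$ is then exported with these delegates as the $r_i$. Each pair $(u,i)$
is traversed at most once, so this takes $O(n)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-time}, the algorithm reaches step (\textbf{r}) in time
$O(n\log n)$. By Lemma~\ref{lem-glue}, a suitable $Z$ exists, and it closes the
transcript. The result is an interpolant of the original inputs by
Lemmas~\ref{lem-chain} and~\ref{lem-horn}.

The terms introduced by Lemma~\ref{lem-horn} are never exported, since their
head symbols are not shared. The bounds of Lemma~\ref{lem-time} thus hold with
$T_X$ taken from the original input. As $T_I\subseteq R$, they give the bounds
on $\len(I)$ and $\|T_I\|$, and hence $\size(I)\le2\|T_X\|$.

Finally, suppose that $A$ sends $a$ equalities and $B$ sends $b$. The Horn form
has length at most $a(b+1)+b=(a+1)(b+1)-1$. If $t\ge1$, then $a+b\le t-1$ and
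this is less than $(t+1)^2/4$. If $t=0$, the length is zero.
\end{proof}

By Example~\ref{ex-length}, the bound $t-1$ is attained for every $t\ge2$.

\subsection{Sequence and tree interpolants}

Repeated binary interpolation usually risks a growth in size at every stage.
Here it does not, because $\|T_I\|\le\|T_X\|$ holds without a constant factor
and the output is again a legal input.

Consider a finite tree with a set $A_v$ of Horn clauses at each vertex $v$,
such that the union of all the sets is unsatisfiable. A \defemph{tree
interpolant} assigns a formula $I_{uv}$ to each ordered pair of adjacent
vertices, subject to three conditions: $I_{vu}$ is equivalent to
$\lnot I_{uv}$; each symbol of $I_{uv}$ occurs on both sides of the edge; and
$A_v\cup\{I_{uv}\mid u\text{ adjacent to }v\}$ is unsatisfiable for every $v$.
Choosing a root gives the usual definition, and paths give sequence
interpolants (see~\cite{Rum26}). Let $n_{uv}$ be the sum of $\size(A_x)$ over
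the vertices $x$ on $u$'s side of the edge.

\begin{cor}\label{cor-tree}
One can compute in polynomial time a tree interpolant consisting of chains,
with $\size(I_{uv})\le2\min(n_{uv},n_{vu})$ for all edges simultaneously.
\end{cor}

\begin{proof}
Root the tree at a centroid for the weights $\size(A_x)$. Then
$n_{uv}\le n_{vu}$ whenever $v$ is the parent of $u$. Process the vertices
other than the root from the leaves upwards. Maintain an unsatisfiable
collection, consisting of the sets $A_x$ for unprocessed $x$ and the Horn forms
of the $I_{xy}$ for processed $x$ with unprocessed parent $y$.

To process $u$, with parent $v$, let $A$ consist of $A_u$ and the Horn forms
for the children of $u$. Let $B$ be the rest of the collection. Obtain $I_{uv}$
from Theorem~\ref{thm-main} with $X=A$, and replace $A$ in the collection by
the Horn form of $I_{uv}$. Let $I_{vu}$ be the negated chain.

The collection remains unsatisfiable, which at the end gives the condition at
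the root. The condition at $u$ is $A\models I_{uv}$. By induction, the symbols
of $A$ occur on $u$'s side of the edge and those of $B$ on $v$'s side. Also by
induction,
\[
\|T_{I_{uv}}\|\le\|T_A\|\le\|T_{A_u}\|+\sum_{x\text{ child of }u}\|T_{I_{xu}}\|
\le n_{uv}.
\]
Since $\len(I_{uv})\le\|T_A\|$, the size bound follows.
\end{proof}

\section{Smallest Interpolants}\label{sec-smallest}

We now turn from bounds in terms of the input to the smallest interpolant of a
given pair.

\subsection{Chains are optimal}

\begin{thm}\label{thm-normal}
Let $A,B$ be sets of Horn clauses and $P$ a finite set of shared equalities. If
some Boolean combination of the members of $P$ is an interpolant of $A,B$, then
so is a chain whose equalities are pairwise distinct members of $P$. In
polynomial time one can decide whether this is the case and find the chain.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-horn}, assume that $A$ and $B$ are sets of literals. Start
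with the empty transcript $S$. While $Y_=\cup S\models e$ for some
$Y\in\{A,B\}$ and some $e\in P\setminus S$, append $(Y,e)$. If the final
transcript is closed by $A$ or by $B$, Lemma~\ref{lem-chain} gives the required
chain.

Otherwise both $A\cup S$ and $B\cup S$ are satisfiable. By
Theorem~\ref{thm-cc}(1), each of them has a model in which all members of
$P\setminus S$ are false. Every Boolean combination of members of $P$ has the
same value in these two models, so none is an interpolant.
\end{proof}

\begin{cor}\label{cor-np}
For jointly unsatisfiable sets of Horn clauses, the least size, the least
length and the least number of distinct equalities of an interpolant are each
attained by a chain. Deciding whether there is an interpolant of size at most
$k$ is in $\mathrm{NP}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-normal} to the set of equalities of an optimal
interpolant. For the second claim we may assume $k\le2n$, by
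Theorem~\ref{thm-main}. Guess a set $P$ of size at most $k$ and apply the test
of Theorem~\ref{thm-normal}.
\end{proof}

In particular, sharing of Boolean subformulas cannot beat chains, since a
circuit of binary gates that reads $k$ distinct equalities has at least $k-1$
gates. The theorem also lets us prune any interpolant in polynomial time. We
delete its equalities one at a time as long as the test succeeds. This yields a
chain such that no interpolant uses a proper subset of its equalities.

\subsection{Interpolation problems from monotone circuits}\label{sec-circuits}

A \defemph{monotone circuit} $C$ has binary $\land$ and $\lor$ gates, no
constants, and one output node. Its size $|C|$ is the number of its inputs and
gates. It \defemph{accepts} a set of inputs if its output is true when exactly
these inputs are true. Let $w(C)$ be the least cardinality of an accepted set.
The empty set is always rejected, and the set of all inputs is always accepted.

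Let the inputs of $C$ be $1,\dots,m$ and let $o$ be its output node. Take
distinct constants $a_i,b_i,c_i,d_i$ for $i\in[m]$. Write $p_i$ for $a_i=b_i$
and $q_i$ for $c_i=d_i$. Put $\alpha_i=p_i$ and $\beta_i=q_i$ for the inputs.
For each gate $g$, let $\alpha_g$ and $\beta_g$ be equalities between fresh
constants. Let $H(\alpha)$ consist of the clause
$\alpha_{g'}\land\alpha_{g''}\limplies\alpha_g$ for each gate $g=g'\land g''$,
and the clauses $\alpha_{g'}\limplies\alpha_g$ and
$\alpha_{g''}\limplies\alpha_g$ for each gate $g=g'\lor g''$. Define $H(\beta)$
likewise, and set
\begin{align*}
A_C&=H(\alpha)\cup\{\alpha_o\limplies q_j\mid j\in[m]\},\\
B_C&=H(\beta)\cup\{p_i\mid i\in[m]\}\cup\{\beta_o\limplies\false\}.
\end{align*}
These sets are jointly unsatisfiable and have size $\Theta(|C|)$. The shared
symbols are among the $a_i,b_i,c_i,d_i$.

\begin{prop}\label{prop-exact}
Let $w=w(C)$.
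\begin{enumerate}
\item Every first-order interpolant of $A_C,B_C$ contains at least $4w$
distinct constants. The least length of an interpolant is $2w$.
\item The least length of a clausal interpolant is $w(w+1)$. It is attained by
a Horn interpolant of size $w(w+5)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be an accepted set of cardinality $w$. By minimality, each of its
members is an input on which the output depends, so $p_i$ and $q_i$ are shared
for $i\in S$. Let $B_C$ send these $p_i$, and then let $A_C$ send these $q_i$.
This transcript is closed by $B_C$. Its chain has length $2w$, and the Horn
form has length $w(w+1)$ and contains $4w$ constants.

For the lower bounds, let $S,T\subseteq[m]$. Let $M(S,T)$ be the countably
infinite structure for the constants $a_i,b_i,c_i,d_i$ in which $p_i$ holds for
$i\in S$, $q_j$ holds for $j\in T$, and no other two constants are equal. If we
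interpret the gate equalities according to the values of the gates, we see
that:
\begin{itemize}
\item[(a)] $M(S,T)$ expands to a model of $A_C$ if $C$ rejects $S$ or $T=[m]$;
\item[(b)] $M([m],T)$ expands to a model of $B_C$ if $C$ rejects $T$.
\end{itemize}
Every first-order interpolant is true in the structures of (a) and false in
those of (b).

(1) Let $I$ be a first-order interpolant. Let $S$ be the set of $i$ such that
both $a_i$ and $b_i$ occur in $I$, and let $T$ be the set of $j$ such that both
$c_j$ and $d_j$ occur in $I$. Restricted to the constants of $I$, the
structures $M(S,\emptyset)$ and $M([m],\emptyset)$ are isomorphic. By (b), $I$
is false in both, so $C$ accepts $S$ by (a). Similarly, $M([m],T)$ and
$M([m],[m])$ have isomorphic restrictions. By (a), $I$ is true in both, so $C$
accepts $T$ by (b). Thus $I$ contains at least $4w$ constants. A shared ground
equality contains at most two constants, so $\len(I)\ge2w$ if $I$ is ground.

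(2) Let $I$ be a clausal interpolant and let $\#T<w$. By (b), some clause
$\kappa$ of $I$ is false in $M([m],T)$. Put
$S=\{i\mid\lnot p_i\text{ occurs in }\kappa\}$. Then $\kappa$ is also false in
$M(S,T)$, so $C$ accepts $S$ by (a). Hence $\kappa$ has at least $w$ negative
literals. Moreover, $\kappa$ is true in $M([m],[m])$, so it contains a positive
literal $q_j$ with $j\notin T$.

Start with $T=\emptyset$ and repeat this argument $w$ times, each time adding
the index $j$ to $T$. Each clause found is true in all later structures
$M([m],T)$, because of its literal $q_j$. We thus obtain $w$ distinct clauses,
each of length at least $w+1$.
\end{proof}

\begin{cor}\label{cor-tight}
For every $m$ there are sets $A,B$ of literals, each of size $\Theta(m)$, such
that every interpolant has length at least $2m$ and every clausal interpolant
has length at least $m(m+1)$. Either set can be enlarged arbitrarily without
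affecting this. Hence the bounds $O(s)$ and $O(s^2)$ of Theorem~\ref{thm-main}
are tight.
\end{cor}

\begin{proof}
Let $C$ be the conjunction of $m$ inputs, and apply Lemma~\ref{lem-horn} to
$A_C,B_C$. To enlarge a set, add equalities between fresh constants.
\end{proof}

\subsection{Hardness of approximation}

\begin{thm}\label{thm-hard}
For every $\varepsilon>0$ there is a polynomial-time map from 3-CNF formulas
$\varphi$ to jointly unsatisfiable sets $A,B$ of ground literals with the
following properties, where $n=\size(A)+\size(B)$.
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $A,B$ have a Horn interpolant of size
at most $n^{\varepsilon}$.
\item If $\varphi$ is unsatisfiable, then every interpolant has length at least
$n^{1-\varepsilon}$, every first-order interpolant contains at least
$n^{1-\varepsilon}$ distinct constants, and every clausal interpolant has
length at least $n^{2-\varepsilon}$.
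\end{enumerate}
\end{thm}

\begin{proof}
Assume $\varepsilon<1$. Let $C$ be the circuit given by Theorem~\ref{thm-gap}
below for $\delta=\varepsilon/3$, and let $N=|C|$ and $w=w(C)$. By adding
unused variables to $\varphi$, we may assume that $N$ exceeds any given
constant. Obtain $A,B$ from $A_C,B_C$ by Lemma~\ref{lem-horn}, so that
$n=\Theta(N)$, and apply Proposition~\ref{prop-exact}. If $\varphi$ is
satisfiable, then $w(w+5)\le6N^{2\delta}\le n^\varepsilon$. Otherwise
$w\ge N^{1-\delta}\ge n^{1-\varepsilon}$ and
$w^2\ge N^{2-2\delta}\ge n^{2-\varepsilon}$.
\end{proof}

Together with Corollary~\ref{cor-np}, this shows that deciding whether there is
an interpolant of size at most $k$ is NP-complete. It also determines the
exponents of approximability. After testing whether $\true$ or $\false$ is an
interpolant, Theorem~\ref{thm-main} comes within a factor $O(n)$ of the
smallest interpolant and within a factor $O(n^2)$ of the smallest Horn
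interpolant. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm
achieves the factor $n^{1-\varepsilon}$ or $n^{2-\varepsilon}$, respectively,
for any $\varepsilon>0$.

\begin{rem}
One should not expect to replace $\varepsilon$ by $o(1)$. Trying all sets $P$
in Corollary~\ref{cor-np} takes time $n^{O(k)}$. Since the optimum is at most
$2n$, a gap of $n^{1-o(1)}$ forces $k=n^{o(1)}$. A polynomial-time reduction
with such a gap would therefore decide 3-SAT in time $2^{n^{o(1)}}$. Hair and
Sahai~\cite{HS26} make the same observation about the minimum distance of
codes.
\end{rem}

\section{The Minimum Weight of a Monotone Circuit}\label{sec-gap}

It remains to prove the following theorem. The proof does not use
probabilistically checkable proofs.

\begin{thm}\label{thm-gap}
For every $\delta>0$ there is a polynomial-time map from 3-CNF formulas
$\varphi$ to monotone circuits $C$, of size $N$ at least the number of
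variables of $\varphi$, such that $w(C)\le N^\delta$ if $\varphi$ is
satisfiable and $w(C)\ge N^{1-\delta}$ otherwise.
\end{thm}

The intended input to the circuit is the set of symbols in the encodings of all
prefixes of a satisfying assignment. The code is chosen so that even a much
larger set of symbols contains only polynomially many complete encodings. The
circuit has to recover these candidates, one bit at a time, without using
negation. It cannot have a gate for every possible candidate, but it can have a
gate for every \emph{pair} of short claims about a candidate. Pairs suffice
because one of the two claims can be a fingerprint, which ties any number of
other claims to the same candidate.

\subsection{A linear code}

The following lemma is a weak form of the expansion theorem of Guruswami, Umans
and Vadhan~\cite{GUV09} for the codes of Parvaresh and Vardy~\cite{PV05}. We
include their argument, since we also need linearity.

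\begin{lem}\label{lem-code}
Let $\nu,d\ge2$, and let $h\ge2$ and $q\ge\nu dh$ be powers of two. There are
$\F_2$-linear maps $\gamma_y\colon\F_2^\nu\to\F_q^d$, for $y\in\F_q$,
computable in time polynomial in $q$, with the following property. If
$S\subseteq\F_q^d$ and $\#S<h^d$, then fewer than $h^d$ vectors $x$ satisfy
$\gamma_y(x)\in S$ for all $y$.
\end{lem}

\begin{proof}
Let $E\in\F_q[Y]$ be irreducible of degree $\nu$. In characteristic two, such a
polynomial can be found deterministically in time polynomial in $\nu$ and
$\log q$~\cite{Sho90}. For $x\in\F_2^\nu$, put $f_x=\sum_jx_jY^{j-1}$ and
$f_{x,l}=f_x^{h^l}\bmod E$, and define
\[
\gamma_y(x)=(f_{x,0}(y),\dots,f_{x,d-1}(y)).
\]
This map is additive because $h$ is a power of the characteristic.

Since $\#S<h^d$, there is a nonzero polynomial $G\in\F_q[Z_0,\dots,Z_{d-1}]$,
of degree less than $h$ in each variable, that vanishes on $S$. Suppose that
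$\gamma_y(x)\in S$ for all $y$. Then $G(f_{x,0},\dots,f_{x,d-1})\in\F_q[Y]$ has
$q$ roots and degree at most $d(h-1)(\nu-1)<q$, so it is zero. Hence $f_x$, as
an element of the field $\F_q[Y]/(E)$, is a root of
$G(Z,Z^h,\dots,Z^{h^{d-1}})$. This polynomial has degree less than $h^d$, and
it is nonzero because distinct monomials of $G$ give distinct powers of $Z$.
Distinct vectors $x$ give distinct roots.
\end{proof}

\subsection{The circuit}

We first obtain the gap in terms of the number of inputs.

\begin{lem}\label{lem-circuit}
Fix $d\ge4$. From a 3-CNF formula $\varphi$ with $\nu\ge d$ variables one can
construct in polynomial time a monotone circuit $C$ with $m\ge\nu$ inputs and
size $O(m^{20})$, such that $w(C)\le m^{2/d}$ if $\varphi$ is satisfiable and
$w(C)\ge m^{1-3/d}$ otherwise.
\end{lem}

\begin{proof}
We may assume that $\varphi$ has at least one clause, and no empty or repeated
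clause. Let $h$ be the least power of two with $h\ge\nu^d$, and let $q$ be the
least power of two with $q\ge\nu dh$. Put $K=h^d$ and $m=q^d$. Then
$q<2\nu dh\le\nu^3h\le h^{1+3/d}$, and so
\begin{equation}\label{eq-params}
m^{1-3/d}\le K\le m,\qquad \nu q\le q^2=m^{2/d}.
\end{equation}
Since $d$ is fixed, $m$ is polynomial in $\nu$.

\medskip\noindent\emph{Claims.}
Let $\F$ be the field with $m^3$ elements, and identify $\F_q^d$ with an
$\F_2$-subspace of $\F$. A \defemph{view} is one of the following $\F_2$-linear
maps from $\F_2^\nu$ to $\F$:
\begin{itemize}
\item a \emph{fingerprint} $\rho_r(x)=\sum_jx_jr^{j-1}$, for $r\in\F$;
\item a map $\gamma_y$ from Lemma~\ref{lem-code}, for $y\in\F_q$;
\item a coordinate $\pi_j(x)=x_j$, for $j\in[\nu]$.
\end{itemize}
A \defemph{claim} is a pair $c=(\lambda,v)$ of a view $\lambda$ and a value
$v\in\F$. A vector $x$ \defemph{satisfies} $c$ if $\lambda(x)=v$. Let $\unit_i$
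be the $i$th unit vector, and put $c+\unit_i=(\lambda,v+\lambda(\unit_i))$.
Then $x$ satisfies $c+\unit_i$ exactly when $x+\unit_i$ satisfies $c$. For a
literal $\ell$ of $\varphi$ on the $j$th variable, let $c_\ell$ be $(\pi_j,1)$
if $\ell$ is positive and $(\pi_j,0)$ if it is negative.

We will use the following fact.
\begin{quote}
$(*)$\quad For every set of at most $2K$ vectors, some fingerprint is injective
on that set.
\end{quote}
Indeed, there are fewer than $2K^2$ pairs of vectors in the set. Each pair
collides for fewer than $\nu$ values of $r$, and $2\nu K^2\le m^3$.

\medskip\noindent\emph{Gates.}
There is an input $z_s$ for each $s\in\F_q^d$. For claims $c,c'$, let
$P_0(c,c')$ be the constant $\true$ if the zero vector satisfies both claims,
and $\false$ otherwise. For $i=1,\dots,\nu$, define
\begin{align*}
Q_i(c,c')&=P_{i-1}(c,c')\lor P_{i-1}(c+\unit_i,\,c'+\unit_i),\\[1ex]
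P_i(c,c')&=\bigwedge_{r\in\F}\ \bigvee_{u\in\F}\Big[\,
Q_i\big((\rho_r,u),c\big)\land Q_i\big((\rho_r,u),c'\big)\\
&\hspace{7em}\land\bigwedge_{y\in\F_q}\ \bigvee_{s\in\F_q^d}
\Big(z_s\land Q_i\big((\rho_r,u),(\gamma_y,s)\big)\Big)\Big].
\end{align*}
Finally, with $\kappa$ ranging over the clauses of $\varphi$, let
\[
F=\bigwedge_{r\in\F}\ \bigvee_{u\in\F}\ \bigwedge_{\kappa}\
\bigvee_{\ell\in\kappa}P_\nu\big((\rho_r,u),c_\ell\big).
\]
Let $C$ be $F\lor\bigwedge_sz_s$, with the constants propagated away. This is
possible because $C$ accepts the set of all inputs and rejects the empty set,
on which every $P_\nu(c,c')$ is false.

There are at most $3m^3$ views, and hence at most $9m^{12}$ pairs of claims.
Each $P_i(c,c')$ takes $O(m^6\cdot qm)$ binary gates. Together they take
$O(\nu q\,m^{19})=O(m^{20})$ gates, which dominates the rest of the circuit.

\medskip\noindent\emph{Satisfiable formulas.}
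Let $x$ satisfy $\varphi$. Let $x^{(i)}$ agree with $x$ in the first $i$
coordinates and be zero in the others. Consider the set of inputs
\[
S=\{\gamma_y(x^{(i)})\mid i\in[\nu],\ y\in\F_q\}.
\]
We show by induction on $i$ that $P_i(c,c')$ is true on $S$ whenever $x^{(i)}$
satisfies $c$ and $c'$. This holds for $i=0$. For $i\ge1$, the vector $x^{(i)}$
is $x^{(i-1)}$ or $x^{(i-1)}+\unit_i$. So $Q_i$ is true on every pair of claims
that $x^{(i)}$ satisfies. In the definition of $P_i(c,c')$, now choose
$u=\rho_r(x^{(i)})$ for each $r$ and $s=\gamma_y(x^{(i)})$ for each $y$. This
completes the induction.

In $F$, choose $u=\rho_r(x)$ and a true literal in each clause. We find that
$C$ accepts $S$, so $w(C)\le\nu q\le m^{2/d}$.

\medskip\noindent\emph{Unsatisfiable formulas.}
By~\eqref{eq-params}, it suffices to show that $\varphi$ is satisfiable if $C$
accepts a set $S$ with $\#S<K$. Such a set does not contain all inputs, so $F$
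is true on it. Let
\[
W=\{0\}\cup\{x\mid\gamma_y(x)\in S\text{ for all }y\in\F_q\}.
\]
By Lemma~\ref{lem-code}, $\#W\le K$. We show by induction on $i$:
\begin{quote}
$(**)$\quad If $P_i(c,c')$ is true on $S$, then some vector in $W$ satisfies
both $c$ and $c'$.
\end{quote}
This holds for $i=0$. Let $i\ge1$ and $W'=W\cup(W+\unit_i)$. By the induction
hypothesis, every true gate $Q_i$ has a \emph{witness} in $W'$, that is, a
vector satisfying both of its claims. By $(*)$, choose $r$ such that $\rho_r$
is injective on $W'$.

Suppose that $P_i(c,c')$ is true, and take a value $u$ that makes the bracket
true for this $r$. All the gates $Q_i$ in that bracket have the first claim
$(\rho_r,u)$. Those that are true therefore have one and the same witness
$x\in W'$. This vector satisfies $c$ and $c'$. For each $y$, it also satisfies
$(\gamma_y,s)$ for some $s\in S$. Hence $x\in W$, which proves $(**)$.

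Now choose $r$ such that $\rho_r$ is injective on $W$, and take a value $u$
that makes the corresponding part of $F$ true. By $(**)$, each clause has a
literal $\ell$ such that some vector of $W$ with fingerprint $u$ satisfies
$c_\ell$. There is only one vector in $W$ with that fingerprint, so it
satisfies $\varphi$.
\end{proof}

\subsection{Composition}

To express the gap in terms of circuit size, we substitute the circuit into
itself, as in the self-improvement argument of Alekhnovich et
al.~\cite{ABMP01}.

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Fix an integer $d\ge\max(4,24/\delta)$, and let $C_1$ be the circuit of
Lemma~\ref{lem-circuit}, with $m$ inputs. By adding unused variables to
$\varphi$, we may assume that $\nu\ge d$ and $|C_1|\le m^{21}$. Obtain
$C_{j+1}$ from $C_1$ by replacing each input with its own copy of $C_j$, on
disjoint sets of inputs. A set is accepted by $C_{j+1}$ exactly when the copies
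that it makes true form a set accepted by $C_1$. Therefore
$w(C_{j+1})=w(C_1)\,w(C_j)$.

Let $C=C_d$, so that $w(C)=w(C_1)^d$. Its size $N$ satisfies
\[
m^d\le N\le|C_1|\,(1+m+\dots+m^{d-1})\le m^{d+21},
\]
and $C$ can be constructed in polynomial time. If $\varphi$ is satisfiable,
then $w(C)\le m^2\le N^{2/d}\le N^\delta$. Otherwise
$w(C)\ge m^{d-3}\ge N^{1-24/(d+21)}\ge N^{1-\delta}$.
\end{proof}

\section{Comparison with Earlier Work}\label{sec-comparison}

The algorithm of Fuchs et al.~\cite{FGGKT12} builds one congruence graph for
$A\cup B$, repairs its uncolorable edges with the auxiliary terms of Yorsh and
Musuvathi~\cite{YM05}, and summarizes paths by Horn clauses.
Theorem~\ref{thm-main} retains the conclusion of their theorem, admits Horn
clauses as input, and adds optimal size bounds and a time bound. On the inputs
of Corollary~\ref{cor-tight}, their output necessarily has length
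$\Omega(n^2)$, while ours has size $O(n)$. Their clauses list only the premises
that the derivation uses, so on particular inputs they can be shorter and
logically stronger than the Horn form of a chain. Theorem~\ref{thm-normal}
converts any such interpolant into a chain that is no larger. Alt et
al.~\cite{AHAS17} study strength and size among the interpolants obtainable
from a congruence graph. Our lower bounds apply to all interpolants, however
they are obtained.

Gleiss, Kov\'acs and Suda~\cite{GKS17} introduced the nested formulas that we
call chains, in order to obtain interpolants of size linear in a local
refutation. Such a refutation depends on both inputs. What we add is a
transcript whose length and terms are bounded by one input alone, together with
the fact that chains are optimal among all ground interpolants. Our export step
resembles the rule by which Ghilardi, Gianola and Kapur~\cite{GGK22} introduce
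explicit definitions when they compute uniform interpolants. A uniform
interpolant must serve for every $B$, and both of their algorithms are
exponential in the worst case. Letting $B$ say which equalities hold removes
the case distinctions, while the size bound remains independent of $B$.

Hoder, Kov\'acs and Voronkov~\cite{HKV12} minimize interpolants within a given
proof. Fellner, Fontaine and Woltzenlogel Paleo~\cite{FFW17} prove
NP-completeness for the related problem of finding smallest conflict sets for
congruence closure. We know of no earlier inapproximability result for \EUF\
interpolants.

The problem of computing $w(C)$ was introduced by Alekhnovich et
al.~\cite{ABMP01}. Dinur and Safra~\cite{DS04} proved it NP-hard to approximate
within $2^{\log^{1-o(1)}N}$, already for depth three; see~\cite{GLRZ26} for a
recent account. Charikar, Naamad and Wirth~\cite{CNW16} obtained the factor
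$N^{1/3-\varepsilon}$ from a conjecture on planted dense subgraphs.
Chlamt\'a\v c, Makarychev and Vakilian~\cite{CMV23} give approximation factors
$N^{1-\Omega(1)}$ for each fixed depth, so unbounded depth is essential in
Theorem~\ref{thm-gap} unless $\mathrm P=\mathrm{NP}$.

Besides the code and the composition step, our proof of that theorem draws on
two earlier ideas. Umans~\cite{Uma99} used dispersers to obtain polynomial gaps
for circuits that may contain negations and are merely promised to compute a
monotone function. Such circuits are not enough for our reduction to Horn
clauses. Marx~\cite{Mar13} created gaps in the parameterized setting by taking
a conjunction over hash functions of a disjunction over hash values. The new
ingredient is the recursion on pairs of claims, which recovers the list of
candidates by a monotone circuit of polynomial size. Hair and
Sahai~\cite{HS26} recently proved a gap of $n^{1-\varepsilon}$ for the minimum
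distance of linear codes, also by controlling lists of algebraic labels. Their
problem is defined by linear equations, and we do not use their result.

\section{Conclusion}

For sets of ground literals or Horn clauses, \EUF\ interpolants of size linear
in the smaller input can be computed within the time bound of congruence
closure. Writing them out as clauses costs a quadratic size in the worst case.
Unless $\mathrm P=\mathrm{NP}$, neither exponent can be lowered by a
polynomial-time algorithm, even on inputs that have very small interpolants.

For arbitrary ground formulas, our algorithm can serve as the theory component
of the usual combination with propositional interpolation~\cite{McM05}. The
size bound then applies to each theory lemma, and not to the interpolant as a
whole. We have not implemented the algorithm, and it remains to be seen how
chains, with or without pruning, behave in a model checker.

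\end{document}
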